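\documentclass[12pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Rb{\bar{R}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof for the local conserved quantities\\ of the closed XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nienhuis and Huijgen expressed the local conserved quantities of the closed XXZ chain in Temperley-Lieb generators, and proved their conservation by a classification of cases. We show that their formula results from expanding one generator conjugated by a string of R-matrices. Commutation with the Hamiltonian then follows from a telescoping sum.
\end{abstract}

\section{Introduction}
A formula that was found by inspecting its first instances is most naturally proved by checking it term by term. A shorter proof may appear once one knows what product the formula is the expansion of. In this paper we find such a product for the local conserved quantities of the XXZ chain. We also explain how it can be read off from the formula.

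The local conserved quantities of an integrable chain are generated by the logarithm of its transfer matrix~\cite{Luscher}, but it takes further work to write them all down. This was done for the isotropic Heisenberg chain in~\cite{Anshelevich,GM}, and for the XYZ chain by Nozawa and Fukai~\cite{NF}. Nienhuis and Huijgen~\cite{NH} gave a compact formula in the Temperley-Lieb (TL) algebra~\cite{TL}. It applies to the XXZ chain and equally to the Potts chain, loop models and all other representations. To prove that their operators $Q_k$ commute with the Hamiltonian, they compute the coefficient of every word in the commutator. They distinguish 23 environments of a generator in a word, tabulate the contribution of each, and establish six linear relations among these contributions.

Here we prove the same theorem without this classification. The proof consists of one expansion and one commutator, and uses nothing but the defining relations of the algebra.

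The tools have a history. Telescoping a commutator along a row of R-matrices goes back to Sutherland~\cite{Sutherland}. Generating a charge density by differentiating a single R-matrix is standard, see e.g.\ Pozsgay~\cite{Pozsgay}. Fendley, Gehrmann, Vernier and Verstraete~\cite{FGVV} use telescoping for the XYZ chain, and they expand a spin operator placed between two strings of R-matrices site by site, much as we do with a TL generator. Closest in purpose is the work of Fukai and Yamada~\cite{FY}, following~\cite{YF}, who recover the explicit XYZ charges from a product of two eight-vertex transfer matrices. These results concern spin operators, and do not give the TL coefficients of~\cite{NH}. In the TL algebra the $Q_k$ are known to be linear combinations of the charges derived from the transfer matrix~\cite{NH,FKPV}, but we know of no earlier derivation of their coefficients along that route.

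\section{The Hamiltonian and the Temperley-Lieb algebra}
Let $L\geq3$ and $\tau\in\C$. We work in any complex algebra with elements $e_j$, $j\in\Z_L$, called monoids, that satisfy
\begin{equation}\label{TL}
e_j^2=\tau\,e_j,\qquad e_j\,e_{j\pm1}\,e_j=e_j,\qquad [e_i,e_j]=0\quad\text{for } i\neq j\pm1 .
\end{equation}
The Hamiltonian is
\begin{equation}\label{H}
H=-\sum_{j\in\Z_L}e_j .
\end{equation}
The periodic XXZ chain is the case $\tau=-q-q^{-1}$ and
\begin{equation}\label{XXZ}
e_j=\frac12\big(S^{\rm x}_jS^{\rm x}_{j+1}+S^{\rm y}_jS^{\rm y}_{j+1}\big)
+\frac{q+q^{-1}}{4}\big(S^{\rm z}_jS^{\rm z}_{j+1}-1\big)
+\frac{q-q^{-1}}{4}\big(S^{\rm z}_j-S^{\rm z}_{j+1}\big),
\end{equation}
with $S^\alpha_j$ the Pauli matrices of site $j$.

\section{Definitions and main result}
We need the following terms, which apart from the name \emph{simple} are those of~\cite{NH}.
\begin{itemize}
\item A \emph{simple word} of \emph{width} $w<L$, beginning at $j$, is a product of distinct monoids from $e_j,\dots,e_{j+w-1}$ that includes $e_j$ and $e_{j+w-1}$. Products that differ only by interchanges of commuting monoids are the same word. The set of simple words is denoted by ${\rm TL}_1$.
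\item A \emph{transposition} is a pair of neighbors $e_i,e_{i+1}$ in the word with $e_{i+1}$ written to the left of $e_i$. Their number is $t$.
\item A \emph{vacancy} is an index between $j$ and $j+w-1$ whose monoid is absent, and a \emph{gap} is a maximal run of vacancies. Their numbers are $v$ and $g$.
\item We abbreviate $W=w+v+g$ and $T=t+v+g$.
\end{itemize}
A simple word is fixed by its set of monoids and the order within each pair of neighbors. It has $w-1-v-g$ such pairs.

Fix $k$ with $1\leq k<L$. Let $Z_k(w,t)$, for $0\leq t<w$, be numbers that vanish for $w>k$ and obey the \emph{triangle equation}
\begin{equation}\label{triangle}
Z_k(w,t-1)+Z_k(w,t)+Z_k(w+1,t)=0\qquad\text{for } 0<t<w .
\end{equation}
The operators of Nienhuis and Huijgen are
\begin{equation}\label{Q}
Q_k=\sum_{p\in{\rm TL}_1}\ \sum_{0\leq m\leq (k-W)/2}(-\tau)^g\;\tau^{k-W-2m}\;Z_k(W+2m,\,T+m)\;p ,
\end{equation}
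where $g$, $W$ and $T$ are those of the word $p$. Their result is the \emph{Theorem:} for every such $Z_k$,
\begin{equation}\label{main}
[Q_k,H]=0 .
\end{equation}
In particular this holds for their closed form
\begin{equation}\label{Z}
Z_k(w,t)=(-1)^t\left[\binom{\lceil k/2\rceil-t-1}{k-w}+\binom{\lfloor k/2\rfloor-t-1}{k-w}\right],
\end{equation}
for which (\ref{triangle}) is Pascal's rule. Here $\binom{a}{r}$ is the coefficient of $z^r$ in the power series $(1+z)^a$, for all integers $a$ and $r$.

The condition $k<L$ is implicit in~\cite{NH}. Without it (\ref{Q}) would call for words that close around the ring and have no beginning. With it, the beginning of each contributing word is unambiguous: $W\leq k<L$ gives $L-w>v$, so the empty stretch outside the word is longer than any of its gaps.

\section{Origin of the proof}
This section is motivation only, and the proof does not depend on it.

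The triangle equation is linear with constant coefficients, so one may look for exponential solutions. Substituting $\tau^{k-w}Z_k(w,t)=x^{w-1-t}y^t$ reduces it to $x+y+\tau xy=0$. On the other hand
\begin{equation}\label{unitarity}
(1+y\,e_i)(1+x\,e_i)=1+(x+y+\tau xy)\,e_i .
\end{equation}
Thus the triangle equation says that $1+y\,e_i$ is the inverse of the R-matrix $R_i=1+x\,e_i$. These inverses occur in the logarithmic derivative of $U=R_1R_2\cdots R_n$:
\[
U^{-1}\,\frac{\partial U}{\partial x}=\frac{1}{1+\tau x}\sum_{j=1}^n R_n^{-1}\cdots R_{j+1}^{-1}\;e_j\;R_{j+1}\cdots R_n .
\]
This suggests expanding the summand while keeping $y$ as a separate variable. It turns out that every word then has a single monomial as its coefficient.

\section{Proof}
Let $x$ and $y$ be indeterminates that commute with everything, and put
\[
R_i=1+x\,e_i,\qquad \Rb_i=1+y\,e_i,\qquad
P_{j,n}=\Rb_n\cdots\Rb_{j+1}\;e_j\;R_{j+1}\cdots R_n,\qquad P_j=P_{j,\,j+k-1},
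\]
with $P_{j,j}=e_j$. For polynomials in $x,y$ with coefficients in the algebra, we write $F\equiv G$ for equality modulo $x+y+\tau xy$ and modulo all monomials of degree at least $k$. We define $\ev{F}$ by replacing each monomial in $F$ by a number:
\begin{equation}\label{eval}
\ev{x^ay^b}=\begin{cases}\tau^{k-1-a-b}\,Z_k(a+b+1,\,b)&\text{if } a+b<k,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
With $w=a+b+2$ and $t=b+1$, the number $\ev{x^ay^b(x+y+\tau xy)}$ is zero if $w>k$, and is $\tau^{k-w}$ times the left-hand side of (\ref{triangle}) if $w\leq k$. Hence $F\equiv G$ implies $\ev{F}=\ev{G}$.

We will establish three equations:
\begin{gather}
Q_k=\sum_{j\in\Z_L}\ev{P_j},\label{one}\\
[e_0+\dots+e_n,\,P_{0,n}]=[P_{1,n},e_0]+xy\,[P_{0,n-1},e_n]+(y-x)(P_{0,n-1}-P_{1,n}),\label{two}\\[1mm]
\sum_{j\in\Z_L}[P_j,H]\equiv0 .\label{three}
\end{gather}
The second holds for $1\leq n\leq L-2$, and serves to prove the third. The first and third give the theorem, since $[Q_k,H]=\ev{\sum_j[P_j,H]}=0$.

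\paragraph{Eq.~(\ref{one}).}
We expand $P_j$ from the inside out. Let $p$ be a simple word in $e_j,\dots,e_i$, with $i<j+k-1$. Of these monoids only $e_i$ fails to commute with $e_{i+1}$. If $p$ does not contain $e_i$, then $\Rb_{i+1}\,p\,R_{i+1}\equiv p$ by (\ref{unitarity}). If it does, then
\begin{equation}\label{moves}
\Rb_{i+1}\,p\,R_{i+1}=p+x\;p\,e_{i+1}+y\;e_{i+1}\,p+xy\;e_{i+1}\,p\,e_{i+1},
\end{equation}
and by (\ref{TL}) the last word is $p$ with $e_i$ replaced by $e_{i+1}$. We read the last three terms as \emph{moves}, each of which raises the highest index by one. We may \emph{append} the next monoid on the right with weight $x$, append it on the left with weight $y$, or \emph{shift} the highest monoid with weight $xy$. By induction on $n<k$,
\begin{equation}\label{sequences}
P_{j,\,j+n}\equiv\text{the weighted sum over all sequences of at most $n$ moves applied to $e_j$.}
\end{equation}

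The sequences that produce a given simple word $p$, beginning at $j+m$, can be read off from $p$ in order of increasing index.
\begin{itemize}
\item They start with $m$ shifts, of weight $(xy)^m$.
\item A pair of neighbors is made by one append. Its weight is $y$ for a transposition and $x$ otherwise.
\item A gap of $s$ vacancies is made by an append, on either side, followed by $s$ shifts. Its total weight is $(x+y)(xy)^s\equiv-\tau\,(xy)^{s+1}$.
\end{itemize}
The coefficient of $p$ is therefore
\begin{equation}\label{weight}
(xy)^m\;x^{w-1-v-g-t}\,y^t\;(-\tau)^g(xy)^{v+g}=(-\tau)^g\;x^{W-1-T+m}\;y^{T+m}.
\end{equation}
The limit of $k-1$ moves in $P_j$ may be ignored, because longer sequences have weights of degree at least $k$. The monomial (\ref{weight}) has degree $W+2m-1$, and (\ref{eval}) turns it into the coefficient in the term $(p,m)$ of (\ref{Q}). Summing over $j$ yields each pair $(p,m)$ once. \hfill$\Box$

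\paragraph{Eq.~(\ref{two}).}
For neighboring monoids $e$ and $f$, the rules (\ref{TL}) give
\begin{equation}\label{ef}
[e+f,\,ef]=fef-efe=f-e .
\end{equation}
Since $\Rb_1e_0R_1=e_0+x\,e_0e_1+y\,e_1e_0+xy\,e_1$, it follows that
\begin{align*}
[e_i+e_{i+1},\,R_iR_{i+1}]&=x\,(R_{i+1}-R_i),\\
[e_i+e_{i+1},\,\Rb_{i+1}\Rb_i]&=y\,(\Rb_i-\Rb_{i+1}),\\
[e_0+e_1,\,\Rb_1e_0R_1]&=(1-xy)[e_1,e_0]+(x-y)(e_1-e_0).
\end{align*}
Expand the left-hand side of (\ref{two}) by the Leibniz rule. A factor with index $i$ commutes with all monoids except $e_{i\pm1}$. So the terms group into the three commutators just listed, the first two for $1\leq i<n$, each standing at its own place in the product $P_{0,n}$.

The first commutator contributes $x$ times the product with $R_i$ omitted, minus $x$ times the product with $R_{i+1}$ omitted. The sum over $i$ telescopes, and so does that of the second commutator. Only the omissions at $n$ and at $1$ survive. Those at $n$ give
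\[
y\,P_{0,n-1}R_n-x\,\Rb_nP_{0,n-1}=xy\,[P_{0,n-1},e_n]+(y-x)P_{0,n-1}.
\]
Those at $1$, together with the third commutator, give $\Rb_n\cdots\Rb_2\,X\,R_2\cdots R_n$ with
\[
X=x\,\Rb_1e_0-y\,e_0R_1+(1-xy)[e_1,e_0]+(x-y)(e_1-e_0)=[e_1,e_0]+(x-y)\,e_1 .
\]
As $e_0$ commutes with $e_2,\dots,e_n$, this contribution is $[P_{1,n},e_0]+(x-y)P_{1,n}$. \hfill$\Box$

\paragraph{Eq.~(\ref{three}).}
Suppose first that $k\leq L-2$. By (\ref{sequences}), the words in $P_0$ that contain $e_{k-1}$ have weights of degree at least $k-1$, and all other words commute with $e_k$. Hence $y\,[e_k,P_0]\equiv0$, and so $P_{0,k}=\Rb_kP_0R_k\equiv P_0\Rb_kR_k\equiv P_0$. Equation (\ref{two}) with $n=k$ becomes
\[
[e_0+\dots+e_k,\,P_0]\equiv-[e_0,P_1]+(y-x)(P_0-P_1).
\]
The only other monoid that fails to commute with $P_0$ is $e_{-1}$. Adding $[e_{-1},P_0]$ and translating the indices, we find
\begin{equation}\label{continuity}
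[P_j,H]\equiv J_j-J_{j+1},\qquad J_j=[e_{j-1},P_j]+(y-x)P_j ,
\end{equation}
which sums to zero around the ring.

There remains the largest value, $k=L-1$, for which $e_k$ and $e_{-1}$ coincide. Let $P'_j=P_{j,\,j+k-2}$, and let $J'_j$ be $J_j$ with $P'_j$ in place of $P_j$. We now use (\ref{two}) with $n=k-1$. The same count of degrees gives $xy\,[P'_0,e_{k-1}]\equiv0$, so that
\[
[P_j,H]\equiv J'_j-J'_{j+1}+[e_{j-1},\,P_j-P'_j].
\]
In $P_j-P'_j$ only the sequences of $k-1$ appends have degree less than $k$. These give all words $p$ made of every monoid except $e_{j-1}$, each with weight $x^{k-1-t}y^t$. So the last commutator consists of products $r$ of all $L$ monoids. Given such an $r$, up to interchanges of commuting monoids, mark each bond $(i,i+1)$ of the ring with $y$ if it is a transposition and with $x$ otherwise. Then $r$ has the form $e_i\,p$ precisely if the bonds $(i-1,i)$ and $(i,i+1)$ read $yx$, and the form $p\,e_i$ precisely if they read $xy$. In both cases the weight of $p$ is the product of all $L$ marks divided by $xy$. Around a ring $yx$ and $xy$ occur equally often, so $r$ cancels in the sum over $j$. \hfill$\Box$

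\medskip
The theorem (\ref{main}) is now proved.

\section{Boundary conditions}
Only the rules (\ref{TL}) were used, and we never divided by $\tau$. The theorem thus holds in every representation and for every $\tau$, including $\tau=0$.

In particular it covers the XXZ chain with a diagonal twist $K=\exp(\phi\,S^{\rm z})$, $\phi\in\C$, which is the twisted chain treated in~\cite{NH}. The twist replaces $e_L$ of (\ref{XXZ}) by $K_1e_LK_1^{-1}$. The rules relating this monoid to itself and to $e_2,\dots,e_{L-1}$ follow from the untwisted ones by conjugation with $K_1$. Those relating it to $e_1$ follow by conjugation with $K_1K_2$, which commutes with $e_1$.

\section{Conclusion}
We have derived the theorem of Nienhuis and Huijgen from the two identities (\ref{moves}) and (\ref{ef}). The derivation accounts for each feature of their formula. No monoid is repeated, because a shift replaces the highest monoid by the next. A gap carries a factor $-\tau$, because it can be opened from two sides and $x+y\equiv-\tau xy$. The sum over $m$ counts the initial shifts, and the triangle equation is the inversion relation of the R-matrix.

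For $k\leq L-2$ the proof also gives a local statement. By (\ref{continuity}), the density $\ev{P_j}$ of $Q_k$ obeys a continuity equation with the explicit current $\ev{J_j}$. We have not addressed the conjecture of~\cite{NH} that the $Q_k$ exhaust the local conserved quantities.

\appendix
\section{Examples of coefficients}
The table shows three words, their weights (\ref{weight}) summed over $m$ through degree four, and the result of applying (\ref{eval}) with $k=5$ and the numbers (\ref{Z}). The last column agrees with the table of $Q_5$ in~\cite{NH}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{word}&\text{weight}&\text{coefficient in }Q_5\\ \hline
e_0e_1& x+x^2y&\tau^3Z_5(2,0)+\tau Z_5(4,1)=-\tau\\
e_0e_1e_2& x^2+x^3y&\tau^2Z_5(3,0)+Z_5(5,1)=\tau^2-2\\
e_0e_2&-\tau\,x^2y^2&-\tau Z_5(5,2)=-2\tau
\end{array}
\]

\end{document}
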